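\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\title{Blocking sets of linear size without long secants in $\mathrm{PG}(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\rk}{\mathrm{rk}_p}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill $\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether every finite projective plane has a blocking set with a
bounded number of points on each line. For Desarguesian planes we prove that the
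answer is positive if the maximum of the intersection numbers is replaced by any
fixed moment: for every $k$ and $q$ there is a blocking set $\cB$ in $\PG(2,q)$
with $\sum_\ell|\ell\cap\cB|^k=O_k(q^2)$. We also obtain blocking sets and sets
without tangents of size $O(q)$ with at most $q^\varepsilon$ points on every
curve of bounded degree. For large primes $p$ we give an explicit blocking set of
size less than $2.465p$ with at most $3p^{2/3}$ points on each line.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Long secants govern most of what is known about small pointsets in planes of
prime order. A \emph{$t$-fold blocking set} of a projective plane is a pointset
having at least $t$ points on every line. For $t=1$ we speak of a \emph{blocking
set}, and we call it \emph{minimal} if it contains no smaller one. A
\emph{$t$-semiarc} is a non-empty pointset with exactly $t$ tangents at each of
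its points, so $0$-semiarcs are the sets without tangents.

Let $p$ be a prime. Blokhuis \cite{Blokhuis} proved that a blocking set of
$\PG(2,p)$ containing no line has at least $3(p+1)/2$ points. Csajb\'ok and
Weiner \cite{CsW} showed that for $p>13$ the only example of this size is the
projective triangle, which lies on three lines. Csajb\'ok, H\'eger and Kiss
\cite{CHK} attached a small blocking set to each small semiarc with a long
secant, and concluded that in $\PG(2,p)$ these semiarcs lie on three lines as
well. As far as we know, all previous families of blocking sets of size $O(p)$ in
$\PG(2,p)$ have a positive proportion of their points on a line. This leaves a
basic question: \emph{does linear size alone force a long secant, or at least
many points on a curve of low degree?} We show that it does not.

The question is a part of a problem of Erd\H{o}s, who asked for an absolute
constant $C$ such that every finite projective plane has a blocking set with at
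most $C$ points on each line. In a plane of order $q$ such a set has $O(q)$
points. Erd\H{o}s, Silverman and Stein \cite{ESS} reached $O(\log q)$ in place of
$C$ by a random choice. For $\PG(2,q)$, $q$ odd, Abbott and Liu \cite{AL} and
Ughi \cite{Ughi} reached the same order with unions of conics. These sets have
size of order $q\log q$. Ughi also proved that a bounded number of conics is not
enough, and unions of other curves were studied by Asgarli, Ghioca and Yip
\cite{AGY}. Bounds depending only on the characteristic are due to Bruen and
Fisher \cite{BF}, Boros \cite{Boros}, and Ill\'es, Sz\H{o}nyi and Wettl
\cite{ISW}. They give nothing for planes of large prime order.

Our main result is that the problem of Erd\H{o}s has a positive answer for each
fixed moment, uniformly in all Desarguesian planes. For every $k$ there is a
constant $C_k$ such that every $\PG(2,q)$ has a minimal blocking set $\cB$ with
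\begin{equation}
\label{moment}
\frac{1}{q^2+q+1}\sum_{\ell}|\ell\cap\cB|^k\leq C_k,
\end{equation}
where $\ell$ runs over the lines. For $k\leq 2$ this only says that $|\cB|=O(q)$.
Already for $k=3$ it fails both for sets of size $q\log q$ and for sets with a
secant of linear size. Erd\H{o}s's problem itself is the case $k=\infty$, and we
do not settle it.

In Section~\ref{sec:short} we construct blocking sets from short integer vectors.
The simplest example shows that in $\PG(2,p)$ no characterization by long secants
or by curves of low degree can extend to minimal blocking sets of size $2.465p$.
In Section~\ref{sec:main} we pass to vectors of higher dimension and bound the
number of linear dependencies among them. In Section~\ref{sec:blsets} we project
these vectors at random into the plane. This gives \eqref{moment}, and also
multiple blocking sets of linear size with few points on every curve of bounded
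degree.

The underlying principle is the lemma of Thue and Siegel: a homogeneous linear
congruence has a small non-zero solution. Its counterpart for subspaces is the
reason why linear sets block every line, see Lunardon \cite{Lunardon}. The linear
sets of Jena and Van de Voorde \cite{JV}, defined by polynomials of small degree,
are the closest relatives of our first example. Those constructions need a proper
subfield. Here an interval of integers takes its place.

Throughout, $q=p^h$ with $p$ prime. A \emph{curve of degree $d$} is the set of
zeros in $\PG(2,q)$ of a non-zero form of degree $d$ over $\GF(q)$. We write
$\|x\|$ for the maximum norm on $\R^n$. The \emph{cube of radius $a$ around $z$}
is $\{x:\|x-z\|\leq a\}$. If $\Gamma$ is a lattice of rank $s$, then
$\lambda_1\leq\dots\leq\lambda_s$ denote its successive minima with respect to
the maximum norm. We use the following classical results.

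\begin{theorem}[Gauss, Minkowski; see \cite{Cassels}]
\label{gn}
Let $\Gamma$ be a lattice of rank $r$ and determinant $\Delta$ in $\R^r$.
\begin{enumerate}
\item If $r=3$, then $\Gamma$ has a non-zero vector of Euclidean length at most
$2^{1/6}\Delta^{1/3}$.
\item We have $\lambda_1\lambda_2\cdots\lambda_r\leq\Delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Schwartz--Zippel Lemma, \cite{Schwartz}]
\label{sz}
Let $I$ be a finite subset of a field. A non-zero polynomial of degree $d$ in
three variables has at most $d|I|^2$ zeros in $I^3$.
\end{theorem}

In particular, a curve of degree $d$ has at most $dq^2/(q-1)\leq 2dq$ points.

\section{Blocking sets and short vectors}
\label{sec:short}

An integer vector is \emph{primitive} if its coordinates have greatest common
divisor $1$. Modulo $p$, a primitive vector of $\Z^3$ represents a point of
$\PG(2,p)$.

\begin{theorem}
\label{ball}
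Let $\cB$ be the set of points of $\PG(2,p)$, $p$ prime, represented by the
primitive vectors of Euclidean length at most $R=2^{1/6}p^{1/3}$. Then $\cB$ is a
blocking set, and
\[ |\cB|\leq\frac{2\sqrt2\,\pi}{3\zeta(3)}\,p+O(p^{2/3}). \]
If $p$ is large enough, then $|\cB|<2.465p$, and for every $d$ each curve of
degree $d$ contains at most $3dp^{2/3}$ points of $\cB$.
\end{theorem}
\proof
The integer solutions of the equation of a line $\ell$, read as a congruence
modulo $p$, form a lattice of determinant $p$. By Theorem~\ref{gn} it has a
non-zero vector $v$ of length at most $R$. Write $v=gv_0$, where $g$ is a
positive integer and $v_0$ is primitive. As $g\leq R<p$, the vector $v_0$ is a
solution too. Thus $\ell$ meets $\cB$.

A ball of radius $x\geq1$ around the origin contains $4\pi x^3/3+O(x^2)$ non-zero
integer vectors. By M\"obius inversion, the ball of radius $R$ contains
$4\pi R^3/(3\zeta(3))+O(R^2)$ primitive ones. Since $R^3=\sqrt2\,p$ and opposite
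vectors give the same point, the bound on $|\cB|$ follows. The constant is
$2.4640\ldots$

For large $p$ the integers in $[-R,R]$ are distinct modulo $p$. By
Theorem~\ref{sz}, a curve of degree $d$ contains at most $d(2R+1)^2/2$ points of
$\cB$. This is $(2^{4/3}+o(1))dp^{2/3}$, and $2^{4/3}<3$.
\Qed

Both bounds are inherited by any minimal blocking set inside $\cB$. Such a set
has more than $p$ points, so it lies on no curve of degree at most $p^{1/3}/3$.

To get shorter secants we will replace $\Z^3$ by $\Z^r$ with $r$ large. We need a
region of $\R^r$ that contains a non-zero vector of every lattice of determinant
at most $1$. The cube of radius $1$ would do, but its volume is $2^r$. In the
rest of this section we find a region whose volume is polynomial in $r$.

The first part of the next lemma is standard. The second part and its proof
follow Henk \cite{Henk}.

\begin{lemma}
\label{basis}
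Let $\Gamma$ be a lattice of rank $s\geq1$ in $\R^n$.
\begin{enumerate}
\item $\Gamma$ has a basis $e_1,\dots,e_s$ with $\|e_i\|\leq s\lambda_i$ for
each $i$.
\item If $N\geq\lambda_s$, then $\Gamma$ has at most
$\prod_{i=1}^s(4N/\lambda_i)$ vectors of norm at most $N$.
\end{enumerate}
\end{lemma}
\proof
Put $V_0=\{0\}$. For $i=1,\dots,s$ let $u_i$ be a shortest vector of
$\Gamma\setminus V_{i-1}$, and let $V_i$ be the real span of $u_1,\dots,u_i$.
Then $\|u_i\|=\lambda_i$. Choose the $e_i$ so that $e_1,\dots,e_i$ is a basis of
$\Gamma\cap V_i$ for each $i$. In $e_i=\sum_{j\leq i}c_ju_j$ the coefficient
$c_i$ is the reciprocal of an integer. After subtracting integer multiples of
$u_1,\dots,u_{i-1}$ from $e_i$, we have $|c_j|\leq1$ for all $j$. This proves
part 1.

Let $n_i$ be the least power of $2$ greater than $2N/\lambda_i$. Then
$n_i\leq4N/\lambda_i$, and $n_i$ divides $n_j$ for $j<i$. Suppose that two
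distinct vectors $x,y\in\Gamma$ of norm at most $N$ are congruent modulo the
sublattice generated by $n_1e_1,\dots,n_se_s$. Write
$x-y=\sum_{j\leq i}a_jn_je_j$ with $a_i\neq0$. Then $(x-y)/n_i$ belongs to
$\Gamma\setminus V_{i-1}$ and has norm at most $2N/n_i<\lambda_i$, a
contradiction. The sublattice has index $n_1\cdots n_s$, so part 2 follows.
\Qed

\begin{lemma}
\label{region}
Let $r\geq2$ and $A=r^32^r$. There is a set $Z\subset\R^r$ of
$O(2^rr^3\log r)$ points, each of norm at most $A+1$, with the following
property. Every lattice of rank $r$ and determinant at most $1$ in $\R^r$ has a
non-zero vector $v$ such that $\|v\|\leq1/2$, or $\|v-z\|\leq1/4$ for some
$z\in Z$.
\end{lemma}
\proof
It is enough to consider the lattices of determinant $\Delta\leq1$ with
$\lambda_1>1/2$. For each of them fix a basis as in Lemma~\ref{basis}.

Let $\Gamma$ be such a lattice, with basis $e_1,\dots,e_r$. By Theorem~\ref{gn}
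we have $\lambda_r\leq2^{r-1}$. Hence every point of the parallelepiped spanned
by the basis has norm at most $r^22^{r-1}\leq A/r$. The translates of this
parallelepiped by the lattice vectors of norm at most $A$ therefore cover the
cube of radius $A-A/r$ around the origin. So the number of these vectors is at
least $(2A)^r(1-1/r)^r\geq(2A)^r/4$, and at least $(2A)^r/8$ of them are
non-zero.

Let $U(\Gamma)$ be the union of the cubes of radius $(1-1/r)/4$ around these
non-zero vectors. The cubes are disjoint because $\lambda_1>1/2$, and each has
volume at least $2^{-r-2}$. They lie in the cube $K$ of radius $A+1$ around the
origin, whose volume is at most $2(2A)^r$. Thus a uniformly random point of $K$
belongs to $U(\Gamma)$ with probability at least $2^{-r-6}$.

If $v=\sum a_ie_i\in\Gamma$ and $\|v\|\leq A$, then Cramer's rule and
Theorem~\ref{gn} give
\[ |a_i|\leq\frac{r!\,A}{\Delta}\prod_{j\neq i}\|e_j\|
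\leq\frac{r!\,r^{r-1}A}{\lambda_i}\leq G,\qquad\mbox{where }G=2\,r!\,r^{r-1}A. \]
Regard the fixed bases as points of $[-A,A]^{r^2}$, and cut this cube into $n$
cubes of side at most $1/(4r^2G)$. This can be done with
$\log n=O(r^3\log r)$. From each small cube containing a fixed basis select one,
and call the corresponding lattice a representative. Let $Z$ consist of
$\lceil2^{r+6}(1+\log n)\rceil$ independent random points of $K$. The probability
that $Z$ misses $U(\Gamma)$ for some representative $\Gamma$ is at most
$n\exp(-1-\log n)<1$. Fix a set $Z$ for which this does not happen.

Now let $\Gamma'$ be any of our lattices, with basis $e'_1,\dots,e'_r$, and let
$\Gamma$ be the representative from the same small cube. There are $z\in Z$ and a
non-zero $v=\sum a_ie_i\in\Gamma$ with $\|v\|\leq A$ and
$\|v-z\|\leq(1-1/r)/4$. The vector $v'=\sum a_ie'_i\in\Gamma'$ is non-zero, and
$\|v'-v\|\leq rG/(4r^2G)=1/(4r)$. Hence $\|v'-z\|\leq1/4$.
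\Qed

\section{Proof of the main lemma}
\label{sec:main}

After a random projection, linearly independent vectors become independent random
points. What has to be controlled is the number of dependent tuples. For an
integer matrix $M$, let $\rk M$ denote the rank of its reduction modulo $p$.
Integer matrices of given rational rank were counted by Katznelson
\cite{Katznelson}, and similar sums occur in the moment formula of Rogers
\cite{Rogers} for random lattices. We need an upper bound for the rank modulo $p$
which is uniform in $p$.

\begin{lemma}
\label{matrices}
Let $k\geq1$, $r=2k+1$ and $\kappa\geq1$. There is a constant $C(k,\kappa)$ such
that for every prime $p$ and every $1\leq Q\leq p^k$,
\[ \sum_M Q^{-\rk M}\leq C(k,\kappa). \]
Here $M$ runs over the $k\times r$ integer matrices whose entries have absolute
value at most $N=\kappa Q^{1/r}$.
\end{lemma}
\proof
The zero matrix contributes $1$. We group the other matrices by the lattice
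$\Gamma\subseteq\Z^k$ generated by their columns.

Fix a lattice $\Gamma$ that occurs, and let $s$ be its rank. Then
$1\leq s\leq k$ and $\lambda_s\leq N$. Take a basis $e_1,\dots,e_s$ as in
Lemma~\ref{basis}. By that lemma $\Gamma$ has at most
$\prod_i(4kN/\|e_i\|)$ vectors of norm at most $N$. So the number of matrices
belonging to $\Gamma$ is at most
\begin{equation}
\label{count}
\prod_{i=1}^s\left(\frac{4kN}{\|e_i\|}\right)^r
=(4k\kappa)^{rs}\,Q^s\prod_{i=1}^s\|e_i\|^{-r}.
\end{equation}

Let $E$ be the $k\times s$ matrix with columns $e_1,\dots,e_s$, and put
$\rho=\rk E$. Every matrix $M$ belonging to $\Gamma$ has $\rk M=\rho$. Each
$s\times s$ submatrix of $E$ has rank at most $\rho$ modulo $p$, so its Smith
normal form shows that its determinant is divisible by $p^{s-\rho}$. At least one
of these determinants is non-zero. Therefore
$p^{s-\rho}\leq k!\prod_i\|e_i\|$, and
\begin{equation}
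\label{defect}
Q^{s-\rho}\leq p^{k(s-\rho)}\leq(k!)^k\prod_{i=1}^s\|e_i\|^k.
\end{equation}

By \eqref{count}, \eqref{defect} and $r-k=k+1$, the matrices belonging to
$\Gamma$ contribute at most
\[ (k!)^k(4k\kappa)^{rs}\prod_{i=1}^s\|e_i\|^{-k-1} \]
to the sum. There are $O_k(m^{k-1})$ vectors of norm $m$ in $\Z^k$, so
$\sigma=\sum_{e\in\Z^k\setminus\{0\}}\|e\|^{-k-1}$ is finite. Different lattices
have different bases. Hence the whole sum is at most
$1+(k!)^k\sum_{s=1}^k\bigl((4k\kappa)^r\sigma\bigr)^s$.
\Qed

\begin{lemma}
\label{main}
There is an absolute constant $c\geq2$, and for each $k\geq2$ there is a constant
$D_k$, such that the following holds. For every $q=p^h$ there are a finite vector
space $V$ over $\GF(p)$ and a set $W\subseteq V\setminus\{0\}$ such that
\begin{enumerate}
\item $|W|\leq(ck^3\log k)\,q$;
\item every $\GF(p)$-linear map $V\to\GF(q)$ vanishes at some element of $W$;
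\item $\displaystyle\sum_{(w_1,\dots,w_k)\in W^k}
q^{-\dim\langle w_1,\dots,w_k\rangle}\leq D_k$.
\end{enumerate}
\end{lemma}
\proof
Let $r=2k+1$, take $A$ and $Z$ from Lemma~\ref{region}, and put $\kappa=A+2$ and
$p_0=\max\{(2r)^r,\kappa^2\}$. These depend only on $k$.

First suppose that $p\leq p_0$. Let $V$ have dimension $h+1$, and let $W$ contain
one non-zero vector from each one-dimensional subspace. Then $|W|<2q$, and part 2
holds because $\dim V>h$. At most $\binom ks|W|^sp^{s(k-s)}$ of the $k$-tuples
span a subspace of dimension $s$. So the sum in part 3 is at most
$3^kp_0^{k^2}$.

From now on let $p>p_0$. Put
\[ Q=p^{\min\{h,k\}},\qquad a=h-\min\{h,k\},\qquad u=Q^{1/r}. \]
Then $q=p^aQ$ and $2r\leq u<\sqrt p$, so $\kappa u<p$. Let $W_0$ be the set of
those $v\in\Z^r$ for which $\|v\|\leq u/2$, or $\|v-uz\|\leq u/4$ for some
$z\in Z$. Note that $0\in W_0$, and that $\|v\|\leq\kappa u$ for each $v\in W_0$.
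Writing $\bar v$ for the reduction of $v$ modulo $p$, define
\[ V=\GF(p)^a\times\GF(p)^r,\qquad
W=\{(x,\bar v):x\in\GF(p)^a,\ v\in W_0\}\setminus\{(0,0)\}. \]

Since $(1+2/u)^r\leq(1+1/r)^r<3$, we have
\[ |W_0|\leq(u+1)^r+|Z|(u/2+1)^r\leq3Q\,(1+2^{-r}|Z|)=O(r^3\log r)\,Q. \]
As $|W|\leq p^a|W_0|$, part 1 follows.

For part 2 let $\psi:V\to\GF(q)$ be linear, and put $H=\GF(p)^a\times\{0\}$. The
non-zero elements of $H$ belong to $W$, so we may assume that $\psi$ is injective
on $H$. Then $\psi(H)$ has index $Q$ in the additive group of $\GF(q)$. Hence
\[ \Gamma=\{v\in\Z^r:\psi(0,\bar v)\in\psi(H)\} \]
has index at most $Q$ in $\Z^r$, and $u^{-1}\Gamma$ has determinant at most $1$.
By Lemma~\ref{region} there is a non-zero $v\in\Gamma\cap W_0$. We have
$\bar v\neq0$ because $\|v\|<p$. Choose $x$ with
$\psi(x,0)=-\psi(0,\bar v)$. Then $(x,\bar v)\in W$ and $\psi(x,\bar v)=0$.

Finally we prove part 3. Each $k$-tuple of elements of $W$ is the list of rows of
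a matrix $(M'\mid\bar M)$. Here $M'$ is a $k\times a$ matrix over $\GF(p)$, and
$\bar M$ is the reduction of a matrix $M$ as in Lemma~\ref{matrices}. By that
lemma it is enough to show that for fixed $M$,
\begin{equation}
\label{extend}
\sum_{M'}q^{-\mathrm{rank}(M'\mid\bar M)}\leq(k+1)\,Q^{-\rk M}.
\end{equation}
If $a=0$, then $q=Q$ and the sum has the single term $Q^{-\rk M}$. If $a>0$, then
$Q=p^k$. The column space of $(M'\mid\bar M)$ is a subspace $U$ of $\GF(p)^k$
containing the column space of $\bar M$. A given $U$ arises from at most
$p^{a\dim U}$ matrices $M'$, so it contributes at most $Q^{-\dim U}$. For
$0\leq j\leq k$, at most $p^{kj}=Q^j$ such subspaces have dimension $\rk M+j$.
This gives \eqref{extend}.
\Qed

\section{Blocking sets with short secants}
\label{sec:blsets}

We now project $W$ into the plane. The resulting set blocks every line. At the
same time, up to the $k$-th moment and a constant factor, it meets each fixed
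pointset in no more points than a random set of size $q$ does.

\begin{theorem}
\label{random}
For each $k\geq2$ there is a constant $C'_k$ with the following property. For
every $q$ there is a $\PGL(3,q)$-invariant probability distribution on the
minimal blocking sets $\cB$ of $\PG(2,q)$ of size at most $(ck^3\log k)\,q$, such
that
\[ \E\,|\cB\cap\cT|^k\leq C'_k\left(1+\frac{|\cT|}{q}\right)^k \]
for every pointset $\cT$. Here $c$ is the absolute constant of
Lemma~\ref{main}.
\end{theorem}
\proof
If $q^2\leq2ck^3\log k$, then $q$ is bounded in terms of $k$, and a uniformly
random line will do. Otherwise take $V$ and $W$ from Lemma~\ref{main}, and let
$\varphi:V\to\GF(q)^3$ be a uniformly random $\GF(p)$-linear map. Call $\varphi$
\emph{good} if it vanishes at no element of $W$. This has probability at least
$1-|W|/q^3\geq1/2$. For a good map let $\cB_\varphi$ be the set of points
represented by the vectors $\varphi(w)$, $w\in W$.

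Let a line have equation $L=0$, where $L$ is a linear form on $\GF(q)^3$. By part
2 of Lemma~\ref{main}, the map $L\circ\varphi$ vanishes at some $w\in W$. Thus
$\cB_\varphi$ is a blocking set for every good $\varphi$, and it has at most
$|W|$ points. Choose a good map $\varphi$ uniformly at random, and then choose
$\cB$ uniformly among the minimal blocking sets contained in $\cB_\varphi$. This
distribution is invariant under $\PGL(3,q)$.

Fix $\cT$ and put $\tau=1+|\cT|/q$. For an arbitrary map $\varphi$, good or not,
let $X$ be the number of those $w\in W$ for which $\varphi(w)$ is non-zero and
represents a point of $\cT$. A uniformly random vector of $\GF(q)^3$ has this
property with probability $|\cT|(q-1)/q^3\leq\tau/q$. If $w_1,\dots,w_k$ span a
subspace of dimension $s$, then some $s$ of their images are independent and
uniformly distributed. So all of $w_1,\dots,w_k$ are counted by $X$ with
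probability at most $(\tau/q)^s\leq\tau^kq^{-s}$. Part 3 of Lemma~\ref{main}
gives $\E X^k\leq D_k\tau^k$.

For good maps we have $|\cB\cap\cT|\leq X$. Conditioning on an event of
probability at least $1/2$ at most doubles the expectation of $X^k$. Hence
$\E|\cB\cap\cT|^k\leq2D_k\tau^k$.
\Qed

\begin{theorem}
\label{erdos}
For each $k\geq2$ there is a constant $C_k$ such that every plane $\PG(2,q)$ has
a minimal blocking set $\cB$ with
\[ |\cB|\leq(ck^3\log k)\,q\qquad\mbox{and}\qquad
\sum_\ell|\ell\cap\cB|^k\leq C_k\,(q^2+q+1). \]
In particular, for every $m\geq1$ the proportion of lines meeting $\cB$ in at
least $m$ points is at most $C_k/m^k$.
\end{theorem}
\proof
Apply Theorem~\ref{random} to each line, for which $1+|\cT|/q\leq3$. The
expectation of the sum is at most $3^kC'_k(q^2+q+1)$, so some $\cB$ satisfies the
inequality with $C_k=3^kC'_k$.
\Qed

Since $\cT$ is arbitrary in Theorem~\ref{random}, we can treat all curves of
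bounded degree together with the lines.

\begin{theorem}
\label{curves}
Let $t,d\geq1$ be integers, let $0<\varepsilon<1$, and put
$k=\lceil(d+1)(d+2)/\varepsilon\rceil$. If $q$ is large enough in terms of $t$,
$d$ and $\varepsilon$, then $\PG(2,q)$ has a $t$-fold blocking set of size at
most $(2t-1)(ck^3\log k)\,q$ which has at most $q^\varepsilon$ points on each
curve of degree at most $d$. For $t=1$ it can be chosen minimal.
\end{theorem}
\proof
Take $2t-1$ independent blocking sets $\cB_1,\dots,\cB_{2t-1}$ from the
distribution of Theorem~\ref{random}, and let $\cB$ be their union. The implied
constants below depend on $t$, $d$ and $\varepsilon$.

By invariance, a given point belongs to $\cB_i$ with probability $O(1/q)$. So the
probability that some point belongs to three of the sets is $O(1/q)$. Each line
meets all of the $2t-1$ sets. If no point belongs to three of them, then each
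line contains at least $t$ points of $\cB$.

Put $D=(d+1)(d+2)/2$. Each curve of degree at most $d$ is contained in a curve of
degree $d$. There are at most $q^D$ of the latter, and each has at most $2dq$
points. If $\cT$ is one of them, then by Markov's inequality the event
$|\cB_i\cap\cT|>q^\varepsilon/(2t)$ has probability
$O(q^{-\varepsilon k})=O(q^{-2D})$. Hence the probability that it occurs for some
$i$ and $\cT$ is $O(q^{-D})$. For large $q$ both kinds of bad events can be
avoided.
\Qed

A $2$-fold blocking set has no tangents, so we obtain the following.

\begin{corollary}
\label{semiarc}
For all $d\geq1$ and $\varepsilon>0$, every Desarguesian plane of large enough
order $q$ has a $0$-semiarc of size $O_{d,\varepsilon}(q)$ which meets every line
and has at most $q^\varepsilon$ points on each curve of degree at most $d$.
\end{corollary}

Letting $\varepsilon$ tend to zero slowly enough in Theorem~\ref{curves} gives
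the next statement.

\begin{corollary}
\label{slow}
If $\omega(q)\to\infty$, then for large $q$ the plane $\PG(2,q)$ has a minimal
blocking set of size at most $\omega(q)\,q$ with $q^{o(1)}$ points on each line.
\end{corollary}

\begin{remark}
The constants in Theorem~\ref{erdos} grow with $k$. Our results remove the
logarithmic factor from the size and from each fixed moment, but they do not
improve the bound $O(\log q)$ of \cite{ESS} for the longest secant. We do not
know whether Corollary~\ref{semiarc} holds for semiovals, that is, for
$1$-semiarcs. By \cite{Blokhuis} and Theorem~\ref{ball}, the infimum of the
numbers $\gamma$ such that $\PG(2,p)$, for all large primes $p$, has a blocking
set of size at most $\gamma p$ with $o(p)$ points on each line lies between $3/2$
and $2.465$. Its value is open.
\end{remark}

\end{document}
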